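\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of the optimal lower bound for $2$-identifying codes in the hexagonal grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of vertices of a graph is an $r$-identifying code if its intersections with the balls of radius $r$ are non-empty and determine their centres. Junnila and Laihonen (2012) proved that a $2$-identifying code in the hexagonal grid has density at least $4/19$, which is best possible. Their proof averages the shares of the codewords by ten rules with six modifications. We give a self-contained proof with three rules. Every estimate in it is a direct count of the vertices covered by at least three or four codewords.
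\end{abstract}

\section{Introduction}

For a vertex $u$ of a connected graph $G=(V,E)$, let $B_r(u)$ be the set of vertices at distance at most $r$ from $u$. A \emph{code} is a non-empty set $C\subseteq V$, and its members are \emph{codewords}. Identifying codes were introduced by Karpovsky, Chakrabarty and Levitin \cite{KCL}.

\begin{definition}
A code $C$ is \emph{$r$-identifying} if the sets $I_r(u)=B_r(u)\cap C$, where $u\in V$, are non-empty and pairwise distinct.
\end{definition}

We work in the hexagonal grid $G_H$, drawn as a brick wall (Figure~\ref{fig}). Its vertex set is $\Z^2$. The vertex $(i,j)$ is adjacent to $(i\pm1,j)$ and to one \emph{vertical neighbour}, which is $(i,j+1)$ if $i+j$ is even and $(i,j-1)$ otherwise. With $Q_n=\{-n,\dots,n\}^2$, the \emph{density} of a code is
\[
D(C)=\limsup_{n\to\infty}\frac{|C\cap Q_n|}{|Q_n|}.
\]

For $r=1$, the least density of an $r$-identifying code in $G_H$ lies between $23/55$ (Stolee \cite{St}) and $53/126$ (Salo and T\"orm\"a \cite{ST}). Bounds for general $r$ are given in \cite{CHHL}. For $r=2$, Charon, Hudry and Lobstein \cite{CHL} constructed a code of density $4/19$. Martin and Stanton \cite{MS} proved the lower bound $1/5$, and Junnila and Laihonen \cite{JL} closed the gap by proving the lower bound $4/19$. We know of no other proof of their theorem, and our purpose is to give a simpler one.

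We keep the framework of \cite{JL}, in which Slater's shares \cite{Sl} are shifted between codewords until none exceeds $19/4$. The division of a ball into three branches and the basic count in Lemma~\ref{lem:isolated} go back to \cite{MS} and are also used in \cite{JL}. The configuration of Lemma~\ref{lem:partner} occurs in \cite{JL}, as do shifts of $1/12$ within this configuration and shifts of $1/4$ to codewords that lie close together.

The new ingredient is a single criterion for the larger shifts: a codeword that is alone on a hexagon may pass its \emph{whole} excess, including what it has received, to a suitable codeword next to that hexagon. The remaining senders then have only one configuration to use, and a receiver has at most one sender for each branch. This replaces the list of rules in \cite{JL}, the analysis of which rules can act together, and the evaluation of shares configuration by configuration.

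Section~\ref{sec:basics} sets up the counting. Section~\ref{sec:proof} contains the rules and the proof of the bound.

\section{Basics}\label{sec:basics}

From now on, $C$ is a $2$-identifying code in $G_H$, and we write $B=B_2$ and $I=I_2$. A vertex $u$ \emph{covers} the vertices of $B(u)$. The ball $B(i,j)$ has ten vertices: the five vertices $(i+a,j)$ with $|a|\le2$, the four vertices $(i\pm1,j\pm1)$, and the vertical neighbour of $(i,j)$.

The \emph{share} and the \emph{excess} of a codeword $c$ are
\[
s(c)=\sum_{v\in B(c)}\frac1{|I(v)|}
\qquad\text{and}\qquad
e(c)=12\Bigl(s(c)-\frac{19}4\Bigr).
\]
Call a vertex $v$ \emph{heavy} if $|I(v)|\ge3$. Its \emph{weight} $w(v)$ is $0$ if $|I(v)|\le2$, is $2$ if $|I(v)|=3$, and is $3$ if $|I(v)|\ge4$. The weight of a set is the sum of the weights of its vertices. For $v\in B(c)$ we have $12/|I(v)|\le6-w(v)$ unless $I(v)=\{c\}$, and the latter holds for at most one $v$. Hence
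\begin{align}
e(c)&\le 9-w(B(c)), \label{eq:nine}\\
e(c)&\le 3-w(B(c))\quad\text{if no vertex $v$ has $I(v)=\{c\}$.}\label{eq:three}
\end{align}
We estimate weights by the following immediate consequence of the identifying property, usually without mention: \emph{among vertices covered by the same two codewords, all but at most one are heavy; among vertices covered by the same three codewords, all but at most one have weight $3$.}

The set $B(x)\setminus\{x\}$ consists of three paths on three vertices, the \emph{branches} of $x$. The middle vertex of a branch, which is adjacent to $x$, is its \emph{root}, and the other two are its \emph{ends}. A branch is \emph{empty} if it contains no codeword. Each branch lies on a unique hexagon. The three vertices antipodal to $x$ on the hexagons through $x$ are said to be \emph{opposite} to $x$. For $x=(0,0)$, the opposite vertices are $(\pm2,1)$ and $(0,-1)$, and the branches are
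\begin{gather*}
A_1=\{(-1,1),(0,1),(1,1)\},\\
A_2=\{(-2,0),(-1,0),(-1,-1)\},\qquad A_3=\{(2,0),(1,0),(1,-1)\}.
\end{gather*}
The symmetries of the regular honeycomb are transitive on the vertices, and the six symmetries fixing a vertex are transitive on the six ends of its branches. We use them to choose coordinates.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \j in {-1,...,3} {
  \draw[gray] (-4.4,\j) -- (4.4,\j);
  \node at (-5,\j) {\scriptsize $\j$};}
\foreach \i in {-4,...,4} {\node at (\i,-1.6) {\scriptsize $\i$};}
\foreach \j in {0,2} {\foreach \i in {-4,-2,0,2,4} {\draw[gray] (\i,\j) -- ++(0,1);}}
\foreach \j in {-1,1} {\foreach \i in {-3,-1,1,3} {\draw[gray] (\i,\j) -- ++(0,1);}}
\draw[line width=2pt] (-1,1) -- (1,1);
\draw[line width=2pt] (-2,0) -- (-1,0) -- (-1,-1);
\draw[line width=2pt] (2,0) -- (1,0) -- (1,-1);
\node at (0,1.35) {$A_1$};
\node at (-1.5,-0.45) {$A_2$};
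\node at (1.5,-0.45) {$A_3$};
\fill (0,0) circle (0.12);
\fill (-1,2) circle (0.12);
\fill (-3,1) circle (0.12);
\node at (0,-0.35) {$c$};
\node at (-1,2.35) {$z$};
\draw[fill=white] (-2,1) circle (0.12);
\draw[fill=white] (2,1) circle (0.12);
\end{tikzpicture}
\caption{The branches of $c=(0,0)$. The black dots are the codewords of Lemma~\ref{lem:partner}. The branch $A_1$ is free when the two white dots are non-codewords.}
\label{fig}
\end{figure}

A codeword is \emph{isolated}, a \emph{leaf} or a \emph{hub} according as it has no, one, or at least two non-empty branches. A branch of an isolated codeword $c$ is \emph{free} if its root is not covered by any codeword opposite to $c$.

\begin{lemma}\label{lem:hub}
Of any two codewords at distance $1$ or $2$, at least one is a hub. Every hub $x$ satisfies $e(x)\le-3$.
\end{lemma}

\begin{proof}
Name the two codewords $x,y$ so that some codeword $u$ covers $x$ but not $y$. Then $u$ and $y$ lie in different branches of $x$, so $x$ is a hub.

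Now let $x=(0,0)$ be a hub, with codewords $u\in A_2$ and $u'\in A_3$. Then $x$ is heavy, and so are two vertices of $A_2$ and two of $A_3$. If $u$ or $u'$ covers a vertex of $A_1$, adding this vertex to the corresponding branch yields a sixth heavy vertex. Otherwise $u=(-1,-1)$ and $u'=(1,-1)$. Then $x,u,u'$ cover each other, and two of them have weight $3$. In both cases $w(B(x))\ge12$.
\end{proof}

\begin{lemma}\label{lem:isolated}
Let $c$ be an isolated codeword with $k$ opposite codewords. Then $e(c)\le3$ if $k=0$, $e(c)\le1$ if $k=1$, and $e(c)\le-1$ if $k\ge2$.

If $k=0$ and $e(c)>2$, or if $k=1$ and $e(c)>0$, then $c$ is \emph{tight}, in the following sense: no vertex of $B(c)$ has weight $3$, each free branch has exactly one heavy vertex, and all other heavy vertices of $B(c)$ are covered by a codeword opposite to $c$.
\end{lemma}

\begin{proof}
Let $c=(0,0)$. If $A_1$ is free, then $I(0,1)\ne I(c)$ forces one of $(\pm1,2)$ to be a codeword, and this codeword covers two vertices of $A_1$. Thus every free branch has a heavy vertex. For $k=0$ this gives three heavy vertices. For $k=1$, the opposite codeword covers four vertices of $B(c)$ outside the unique free branch, so there are at least $3+1$ heavy vertices. For $k\ge2$, two opposite codewords together cover seven vertices of $B(c)$, at least five of which are heavy. The bounds follow from \eqref{eq:nine}. Any further heavy vertex, or any vertex of weight $3$, lowers them by at least $1$.
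\end{proof}

\section{The proof of the lower bound}\label{sec:proof}

We shift excess between nearby codewords so that no positive excess remains. The rules are given in Section~\ref{sec:rules}. In Section~\ref{sec:main} the bound is deduced from three lemmas, which are proved in Section~\ref{sec:lemmas}.

\subsection{The rules of the shifting scheme}\label{sec:rules}

An isolated codeword $c$ \emph{sees} a codeword $x$ \emph{through} a branch $A$ of $x$ if $c$ is the only codeword on the hexagon of $A$. In that case $A$ is empty, and $c$ covers the two vertices of $A$ that are not opposite to $c$. By definition, at most one codeword sees $x$ through a given branch. In coordinates, if $c=(0,0)$ is isolated and $(2,1)\notin C$, then $c$ sees every codeword among $(1,2)$, $(3,1)$ and $(3,0)$.

A codeword is \emph{strong} if it is a hub or is adjacent to another codeword. An isolated codeword is \emph{supported} if it sees a strong codeword, and \emph{unsupported} otherwise.

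\begin{lemma}\label{lem:partner}
Let $A$ be a free branch of an unsupported codeword $c$. The hexagon of $A$ contains exactly one codeword $z$. In suitable coordinates, $c=(0,0)$, $A=A_1$, $z=(-1,2)$ and $(-3,1)\in C$.
\end{lemma}

\begin{proof}
As in Lemma~\ref{lem:isolated}, we may take $c=(0,0)$, $A=A_1$ and $z=(-1,2)\in C$. Any codeword among $(\pm1,2)$ is seen by $c$ and hence is not strong. Therefore $(0,2),(-2,2)\notin C$, and $(1,2)\notin C$ by Lemma~\ref{lem:hub}. Now $I(0,1)=\{c,z\}$, and the only possible third codeword in $I(-1,1)$ is $(-3,1)$.
\end{proof}

We call $z$ the \emph{partner} of $A$, and these coordinates \emph{standard}. Two consequences will be used. First, the end of $A$ adjacent to $z$ is covered by a codeword opposite to $z$. Second, $c$ sees $z$ through a branch whose root is this end, and this root is heavy.

The following rules are applied in the given order.
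\begin{itemize}
\item \textbf{Rule 1.} Each unsupported codeword $c$ with $e(c)>0$ shifts one unit to the partner of each of its free branches.
\item \textbf{Rule 2.} Each supported codeword whose current excess is positive shifts all of it to one strong codeword that it sees, chosen arbitrarily.
\item \textbf{Rule 3.} Each leaf adjacent to a codeword shifts its current excess, of either sign, to that codeword.
\end{itemize}
We keep the notation $e(c)$ for the initial excess and write $\bar e(c)$ for the final one. Note that partners are not strong, and that Rules 2 and 3 shift excess only to strong codewords.

\subsection{The main theorem}\label{sec:main}

\begin{lemma}\label{lem:supported}
A supported codeword $c$ has $\bar e(c)\le0$. It shifts at most three units, and if it shifts more than two, then it is tight.
\end{lemma}

\begin{lemma}\label{lem:unsupported}
An unsupported codeword $z$ has $\bar e(z)\le0$.
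\end{lemma}

\begin{lemma}\label{lem:nonisolated}
A codeword $x$ that is not isolated has $\bar e(x)\le0$.
\end{lemma}

\begin{thm}[Junnila and Laihonen]
Every $2$-identifying code $C$ in $G_H$ satisfies $D(C)\ge4/19$.
\end{thm}

\begin{proof}
Each vertex of $Q_{n-2}$ contributes a total of $1$ to the shares of the codewords in $Q_n$. The rules move bounded amounts over distances at most $4$, so only $O(n)$ units enter or leave $Q_n$. By the three lemmas,
\[
12|Q_{n-2}|-57|C\cap Q_n|\le\sum_{c\in C\cap Q_n}e(c)=\sum_{c\in C\cap Q_n}\bar e(c)+O(n)\le O(n).
\]
Dividing by $|Q_n|=(2n+1)^2$ and letting $n\to\infty$ gives $D(C)\ge12/57=4/19$.
\end{proof}

\subsection{The proofs of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:supported}]
Rule 2 gives $\bar e(c)\le0$. Under Rule 1, $c$ receives at most one unit through each branch, and nothing through a free branch. By Lemma~\ref{lem:isolated}, its excess is then at most $3+0$, $1+2$ or $-1+3$ according as $k=0$, $k=1$ or $k\ge2$, and it exceeds $2$ only if $c$ is tight.
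\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unsupported}]
By Lemma~\ref{lem:isolated}, $e(z)$ is at most the number of free branches of $z$, so we are done if $z$ receives nothing. Suppose that $z$ receives a unit from $c$, and use standard coordinates. The vertices opposite to $z$ are $(-3,1)\in C$, $(1,1)\notin C$ and $(-1,3)$. We show that $(-1,3)\in C$, whence $e(z)\le-1$, and that $z$ receives no second unit.

\medskip
1) Suppose that $(-1,3)\notin C$. Then the branch $\{(1,2),(0,2),(0,3)\}$ of $z$ is free, and its partner is $(2,2)$ or $(1,3)$. The partner $(2,2)$ would require the codeword $(2,1)$, but $A_1$ is free. So the partner is $(1,3)$, and $(2,2),(2,3)\notin C$. Now $I(1,2)\ne\{z\}$ forces $(3,2)\in C$, and $I(1,1)\ne\{c\}$ forces $(3,1)\in C$. These two codewords are adjacent. Hence $c$ sees the strong codeword $(3,1)$, a contradiction.

\medskip
2) Suppose that $z$ also receives a unit from $c^*\ne c$. The symmetry taking the standard position of $c,z$ to that of $c^*,z$ fixes $z$. It also fixes $(1,1)$, the only non-codeword opposite to $z$, so it is the reflection of the honeycomb in the line through these two vertices. Thus $c^*=(2,2)$, and $(3,1)\notin C$ because $c^*$ is isolated. The reflection fixes $(4,0)$ and exchanges $(3,0)$ with $(4,1)$.

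We claim that \emph{exactly one of $(3,0)$ and $(4,0)$ is a codeword}.
\begin{itemize}
\item If $(0,-1)\notin C$, then $A_3$ is free. Since $(3,1)\notin C$, its partner is $(2,-1)$, and so $(3,0),(3,-1)\notin C$. Now $I(2,0)\ne\{c\}$ forces $(4,0)\in C$.
\item If $(0,-1)\in C$, then $c$ is tight, because $e(c)>0$. Hence $(\pm2,0)$ are not heavy. Also $(\pm2,-1)\notin C$, as otherwise one of $(\pm1,0)$, $(\pm1,-1)$ would have weight $3$. Since $(-3,1)$ covers $(-2,0)$, we have $(-3,0)\notin C$. Now $I(-1,0)\ne I(1,0)$ forces $(3,0)\in C$. As $(2,0)$ is not heavy, $(4,0)\notin C$.
\end{itemize}
The same argument for $c^*$ shows that exactly one of $(4,1)$ and $(4,0)$ is a codeword. So both or neither of $(3,0)$ and $(4,1)$ are codewords. If both are, one of them is a hub by Lemma~\ref{lem:hub}, although $c$ sees the first and $c^*$ sees the second. If neither is, then $I(2,1)=\emptyset$, since $(2,1)\notin C$ and the other seven vertices of $B(2,1)$ lie in branches of $c$ or $c^*$. Both alternatives are impossible.
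\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nonisolated}]
1) Let $x=(0,0)$ be a leaf that is not strong. We may assume that $(2,0)\in C$. This codeword and $x$ both cover the five vertices of $F=A_3\cup\{x,(1,1)\}$, so four of these are heavy. Since $I(x)\subseteq I(1,0)$, some codeword outside $B(x)$ covers $(1,0)$. It also covers an end of $A_3$, so $A_3$ has a vertex of weight $3$, and $w(F)\ge9$. If $x$ receives $t$ units, all by Rule 1, then $t$ of the roots of its empty branches $A_1$ and $A_2$ are heavy. These roots lie outside $F$, and therefore $\bar e(x)\le9-(9+2t)+t\le0$.

\medskip
2) A strong leaf ends with excess $0$ by Rule 3. A hub has $e\le-3$ and at most one empty branch, so its excess after Rule 2 is at most $0$ by Lemma~\ref{lem:supported}. It remains to consider a hub $x=(0,0)$ adjacent to a leaf $y=(0,1)$. Here $I(y)=B_1(x)\cap C$, so $y$ is the only leaf adjacent to $x$.

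Both $x$ and $y$ cover the six vertices of $K=\{x,y,(\pm1,0),(\pm1,1)\}$, so five of these are heavy. Since $I(y)\subsetneq I(x)$, there is a codeword $u\in B(x)\setminus K$. Up to reflection, there are two possibilities.
\begin{itemize}
\item[(a)] $u=(2,0)$. Then $u$ covers three vertices of $K$, so $w(K)\ge12$. Moreover, one of $(2,0)$, $(1,-1)$ is heavy.
\item[(b)] $u=(1,-1)$. Then $u$ covers two vertices of $K$, so $w(K)\ge11$. Moreover, two of $(2,0)$, $(\pm1,-1)$ are heavy.
\end{itemize}
In both cases $w(B(x))+w(B(y))\ge26$, and hence $e(x)+e(y)\le-8$. Together, $x$ and $y$ have at most three empty branches, and at most three units arrive through each. Suppose that $\bar e(x)>0$. Then $e(x)+e(y)>-9$, there are three empty branches, and more than two units arrive through each of them. By Lemma~\ref{lem:supported}, all three senders are tight.

In case (a), let $c$ be the sender for the branch $\{(1,2),(1,1),(2,1)\}$ of $y$. It does not cover $(1,1)$, which is covered by $x,y,u$ and would then have weight $3$. So $c$ covers $(1,2)$ and $(2,1)$. One of these is an additional heavy vertex of $B(y)$, and $e(x)+e(y)\le-10$, a contradiction.

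In case (b), let $c$ be the sender for the branch $A_2$ of $x$. If $c$ covers $(-2,0)$, then every vertex of $B(x)$ is covered by $y$, $u$ or $c$, and \eqref{eq:three} gives $e(x)+e(y)\le-14$. Hence $c$ is the vertex $(-2,-1)$ opposite to $(-2,0)$. Since $c$ is tight, $I(-1,-1)=\{c,x,u\}$. Neither $x$ nor $u$ is opposite to $c$, so the branch of $c$ with root $(-1,-1)$ is free. But this branch has two heavy vertices, namely its root and the vertex $(-1,0)$, which is covered by $c,x,y$. This contradicts the tightness of $c$.
\end{proof}

\end{document}
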